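\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PB}{\mathcal{P}_B}
\newcommand{\PF}{\mathcal{P}_F}
\newcommand{\tmp}{\tilde{\mathcal{P}}}
\newcommand{\MM}{\mathcal{M}}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Sharp Limits on the LHC Signatures of a\\ Minimal Supersymmetric Hidden Valley}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically the limits of the collider signals of the minimal supersymmetric hidden valley, a kinetically mixed $U(1)_x$ multiplet with two Higgs superfields. These signals have so far been mapped with scans and benchmarks at real parameter values. Our results hold at leading order for all hidden masses and any CP phase, with direct decays of the lightest scalar to the Standard Model treated as invisible. We find the exact set of allowed spectra and show that there are precisely ten patterns of decays out of the hidden sector. A neutralino decay yields on average at most $7/4$ hidden valley jets. One jet contains at most two on-shell vectors that decay to the Standard Model, and at most six Standard Model pairs when off-shell vectors are included. The whole decay contains at most nine pairs. A hidden fermion yields two dark photon resonances with probability below $1/10$. Explicit examples show that none of these constants can be lowered.
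\end{abstract}

\section{Introduction}

Collimated leptons and displaced vertices are now standard targets at the Large Hadron Collider (LHC). They are characteristic of hidden valley (HV) theories, in which light new particles couple only weakly to the Standard Model (SM)~\cite{SZ}. Searches for them are often interpreted with simplified decay chains whose masses and branching fractions are chosen freely~\cite{ATLAS}. It is therefore useful to know which chains a complete theory can produce, and how often.

Supersymmetry gives an efficient way into a hidden sector, since the lightest SM superpartner (LSMP) can decay to lighter hidden states~\cite{Strassler,Baumgart,Cheung}. The simplest example adds a $U(1)_x$ vector multiplet and two Higgs superfields to the minimal supersymmetric Standard Model (MSSM)~\cite{MPZ}. Chan, Low, Morrissey and Spray~\cite{CLMS} classified its LHC signals by scanning $2\times10^4$ points with real parameters and studying five benchmarks. They explained the main features of the scan in limiting cases, and left a full treatment of CP violation open.

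In this paper we replace the scan by statements that cover the whole parameter space. We first solve the inverse problem for the spectrum. Three masses $m_1\le m_2\le m_3$ can be those of the hidden fermions, for a given vector mass $m$, if and only if
\begin{equation}
(m_3-m_2)(m_2-m_1)\;\le\; m^2\;\le\;(m_3-m_1)(m_2+m_1)\,.
\label{eq:gap}
\end{equation}
From this solution and the scalar couplings we derive a complete list of the ways to leave the hidden sector, and optimal bounds on the number and content of HV jets.

Morrissey and Spray~\cite{MS} later divided the same theory into four cases according to the decay of the vector, and derived fixed-target limits. Falkowski, Ruderman, Volansky and Zupan~\cite{FRVZ} used this hidden sector to build high-multiplicity cascades. Neither work bounds the cascades over the parameter space. Our treatment of the fermion masses follows the characteristic-polynomial method used for MSSM neutralinos~\cite{MR,KM,CKMZ}, and the scalar mass relations and couplings are those of the neutral MSSM Higgs bosons~\cite{Djouadi}. To our knowledge, Eq.~\eqref{eq:gap} and the bounds on cascades are new.

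The model and its spectrum are treated in Sec.~\ref{sec:model}, and decays into and out of the hidden sector in Sec.~\ref{sec:decays}. Section~\ref{sec:bounds} derives the bounds. Section~\ref{sec:points} gives sample points that saturate them, and we conclude in Sec.~\ref{sec:conc}. The couplings we need are worked out in Appendix~\ref{app}.

\section{Model\label{sec:model}}

\subsection{Fields and Interactions}

We use the theory of Ref.~\cite{CLMS} and drop the label $x$ on hidden quantities. The superfields $H,H'$ have charges $\pm1$, gauge coupling $g$ and superpotential $-\mu'HH'$. The $U(1)_x$ multiplet has kinetic mixing $\epsilon$ with hypercharge. The expectation values are $\langle H\rangle=\eta s$ and $\langle H'\rangle=\eta c$, where $s=\sin\zeta$ and $c=\cos\zeta$. We write
\begin{equation}
m=\sqrt2\,g\eta\,,\qquad S=\sin2\zeta\,,\qquad C=|\cos2\zeta|\,.
\end{equation}
The states are a vector $X$ of mass $m$, scalars $h_1,h_2$, a pseudoscalar $A$, and Majorana fermions $\chi_{1,2,3}$ with masses $0\le m_1\le m_2\le m_3$.

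Opposite phase rotations of the Higgsinos and the gaugino make $\mu'=\mu\ge0$. We allow the gaugino mass $M$ to be complex, and CP is violated when $\mu S\,{\rm Im}M\neq0$. The free parameters are $m$, $m_A$, $\zeta$, $\mu$, $M$, $g$ and $\epsilon$.

We make three approximations, all shared with the scan of Ref.~\cite{CLMS}.
\begin{enumerate}
\item Masses and decays are evaluated at tree level, with narrow widths, no hidden showering, and $\epsilon e\ll g$.
\item The LSMP is a neutralino $\chi^0_1$ much heavier than all hidden states.
\item Direct decays of $h_1$ to the SM occur outside the detector. Ref.~\cite{CLMS} found this to be true for all but about $0.1\%$ of its points.
\end{enumerate}

\subsection{Hidden Sector Masses and Mixings}

The CP-even mass matrix is
\begin{equation}
\MM_h^2=m^2\,n_xn_x^T+m_A^2\,n_An_A^T\,,\qquad n_x=(s,-c)^T,\quad n_A=(c,-s)^T.
\label{eq:scalar}
\end{equation}
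Its trace and determinant give $m_{h_1}^2+m_{h_2}^2=m^2+m_A^2$ and $m_{h_1}m_{h_2}=m\,m_AC$. It is convenient to call the lighter of $X$ and $A$ by the name $L$, and the heavier $K$. Then
\begin{equation}
m_{h_1}\le C\,m_L\,,\qquad m_K\le m_{h_2}\le\sqrt{m^2+m_A^2}\le m_K+m_L\,.
\label{eq:order}
\end{equation}
The first inequality is strict for $0<S<1$. Every $m_{h_1}$ in $[0,m_L]$ occurs for some $\zeta$.

In the basis $(\tilde H_+,\tilde H_-,\tilde X)$, with $\tilde H_\pm=(\tilde H\pm\tilde H')/\sqrt2$, the fermion mass matrix is
\begin{equation}
\MM=\begin{pmatrix}-\mu&0&\kappa_+\\0&\mu&\kappa_-\\ \kappa_+&\kappa_-&M\end{pmatrix},
\qquad \kappa_\pm=\frac{m(s\mp c)}{\sqrt2}\,.
\end{equation}
The masses $m_i$ are its singular values. Define $p(x)=\prod_i(x-m_i^2)$ and $y=\mu^2+m^2$.

\begin{result}\label{r:spec}
Fix $m>0$, $\mu\ge0$ and $C\in[0,1]$. There is a complex $M$ giving the masses $m_1\le m_2\le m_3$ if and only if
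\begin{gather}
m_1\le\mu\le m_2\,,\label{eq:a}\\
|\mu^2+m^2-m_2m_3|\le m_1(m_3-m_2)\,,\label{eq:b}\\
(\mu^2-m_1^2)(m_2^2-\mu^2)(m_3^2-\mu^2)=\mu^2m^4C^2.\label{eq:c}
\end{gather}
Equality holds in Eq.~\eqref{eq:b} exactly when CP is conserved. Whenever Eqs.~\eqref{eq:a} and \eqref{eq:b} hold, some $C\in[0,1]$ solves Eq.~\eqref{eq:c}. With $\mu$ and $C$ left free, the allowed masses are exactly those obeying Eq.~\eqref{eq:gap}.
\end{result}

Since the scalar masses fix $C$, this describes the full seven-particle spectrum.

We begin the derivation with real $M$, for which
\begin{equation}
f(\lambda)\equiv\det(\lambda-\MM)=\lambda(\lambda^2-y)-\left[M(\lambda^2-\mu^2)+\mu Sm^2\right]
\label{eq:f}
\end{equation}
and $p(\lambda^2)=-f(\lambda)f(-\lambda)$. For complex $M$, $p(\lambda^2)$ is the determinant of the block matrix $\left(\begin{smallmatrix}\lambda&\MM\\ \MM^\dagger&\lambda\end{smallmatrix}\right)$. It is affine in each of $M$ and $M^*$ and symmetric under their exchange, so the real case determines it:
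\begin{equation}
q(x)\equiv x(x-y)^2-p(x)=\left|M(x-\mu^2)+\mu Sm^2\right|^2 .
\label{eq:q}
\end{equation}
Set $k_1=m_2m_3$, $k_2=m_1m_3$, $k_3=m_1m_2$, and let $e_j$ be the elementary symmetric polynomials in the $m_i^2$. The definition of $q$ gives $q=(e_1-2y)x^2+(y^2-e_2)x+e_3$. Using $e_2=\sum k_i^2$, $e_3=k_1k_2k_3$ and $e_1e_3=\sum_{i<j}k_i^2k_j^2$, its discriminant factorizes as
\begin{equation}
\Delta=\left[(y-k_1)^2-(k_2-k_3)^2\right]\left[(y+k_1)^2-(k_2+k_3)^2\right].
\label{eq:disc}
\end{equation}
The second factor is positive whenever $y\ge m_2^2$ and $y>m_1^2$, because
\[
y+k_1-k_2-k_3=(y-m_2^2)+(m_2-m_1)(m_2+m_3)\,.
\]

\emph{Necessity.} The Higgsino block of $\MM\MM^\dagger$ has eigenvalues $\mu^2$ and $y$. The eigenvalues of a principal block of a Hermitian matrix interlace those of the full matrix, so
\begin{equation}
m_1^2\le\mu^2\le m_2^2\le y\le m_3^2\,.
\label{eq:inter}
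\end{equation}
This contains Eq.~\eqref{eq:a}, and setting $x=\mu^2$ in Eq.~\eqref{eq:q} gives Eq.~\eqref{eq:c}. The right side of Eq.~\eqref{eq:q} has $\Delta=-4\mu^2S^2m^4({\rm Im}M)^2$. Comparison with Eq.~\eqref{eq:disc} gives Eq.~\eqref{eq:b} and its case of equality.

\emph{Sufficiency.} Eq.~\eqref{eq:b} says that $y_-\le y\le y_+$, where $y_\pm=k_1\pm(k_2-k_3)$. These endpoints satisfy
\begin{equation}
\begin{aligned}
y_--m_2^2&=(m_3-m_2)(m_2-m_1)\,,& y_--m_1^2&=(m_2-m_1)(m_3+m_1)\,,\\
y_+-m_2^2&=(m_3-m_2)(m_2+m_1)\,,& y_+-m_1^2&=(m_3-m_1)(m_2+m_1)\,.
\end{aligned}
\label{eq:ends}
\end{equation}
Thus $y\ge m_2^2$, while $y>m_1^2$ by Eq.~\eqref{eq:a}, and so $\Delta\le0$. Also $e_3\ge0$ and $e_1-2y\ge e_1-2y_+=(m_3-m_2-m_1)^2$. Hence $q$ is non-negative on the real line, and can be written as $|M(x-\mu^2)+\nu|^2$ with $M$ complex and $\nu\ge0$. Here $\nu^2=\mu^2m^4-p(\mu^2)$, and $p(\mu^2)\ge0$ by Eq.~\eqref{eq:a}. Therefore $\nu=\mu Sm^2$ for some $S\in[0,1]$, and the choice of $S$ is precisely Eq.~\eqref{eq:c}. The matrix with these parameters has the required $p$.

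Finally, as $y$ ranges over $[y_-,y_+]$ and $\mu$ over $[m_1,m_2]$, Eq.~\eqref{eq:ends} shows that $m^2=y-\mu^2$ fills the interval in Eq.~\eqref{eq:gap}. This completes the derivation.

The result has two immediate consequences. First, real parameters require $y=y_\pm$. By Eq.~\eqref{eq:ends}, spectra with
\begin{equation}
(m_2-m_1)(m_3+m_1)<m^2<(m_3-m_2)(m_2+m_1)
\end{equation}
occur only with CP violation. A scan over real parameters cannot reach them, and measuring four such masses would establish a phase.

Second, for $\mu>0$ we can combine Eq.~\eqref{eq:c} with $m_2^2-\mu^2\le m^2$ to get
\[
m^2C^2\le\frac{(\mu^2-m_1^2)(m_3^2-\mu^2)}{\mu^2}=(m_3-m_1)^2-\Bigl(\mu-\frac{m_1m_3}{\mu}\Bigr)^2 .
\]
For $\mu=0$ we have $m_1=0$ and $m_3\ge m$. In both cases
\begin{equation}
m_3-m_1\ge mC\ge m_{h_1}\,.
\label{eq:chi3}
\end{equation}
From now on we take $0<S<1$, so the last inequality is strict and $\chi_3\to\chi_1h_1$ is always open. Ref.~\cite{CLMS} noticed that $\chi_3$ had a two-body decay at every point of its scan, and Eq.~\eqref{eq:chi3} shows that this is general.

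\section{Entering and Leaving the Hidden Valley\label{sec:decays}}

\subsection{Decays Into the Hidden Sector}

The LSMP decays to one hidden boson and one hidden fermion. Let $u_j$ be the gaugino fraction of $\chi_j$. Ref.~\cite{CLMS} showed that, for any phases,
\begin{equation}
{\rm BR}(\chi^0_1\to B+\text{any }\chi)=\tfrac14\,,\qquad
{\rm BR}(\chi^0_1\to\chi_j+\text{any }B)=\tfrac12(1-u_j)\,,
\label{eq:lsmp}
\end{equation}
for each $B=X,A,h_1,h_2$.

Each product starts a collimated branch. We call the SM decay products of one on- or off-shell vector a \emph{pair}, and a branch containing at least one pair is an HV jet. As in Ref.~\cite{CLMS}, $\PB$ and $\PF$ are the probabilities that the bosonic and fermionic branches are HV jets, and $\tmp_2$ is the probability that both are. We impose no cut on decay lengths beyond the third approximation above. Such a cut only removes pairs, so it preserves all our upper bounds.

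\subsection{Decays Out of the Hidden Sector}

Every purely bosonic vertex contains an even total number of $X$ and $A$ fields. Together with Eq.~\eqref{eq:order}, this leaves the two-body channels
\begin{equation}
K\to Lh_1\,,\quad h_2\to h_1h_1\,,\quad h_2\to LL\,,\quad B\to\chi_i\chi_j\,,\quad\chi_i\to\chi_jB\,.
\label{eq:channels}
\end{equation}
At leading order, a state with one of these channels open decays through one of them. We disregard tuned points at which all the open amplitudes of a state vanish.

We call a particle other than $h_1$ or $\chi_1$ an \emph{exit state} if it has no open tree-level decay into hidden particles alone. An exit state decays through the kinetic mixing:
\[
X\to\text{pair},\quad A\to h_1+\text{pair},\quad h_2\to(X\text{ or }A)+\text{pair},\quad\chi_2\to\chi_1+\text{pair}.
\]
The last three decays involve an off-shell vector and tend to be displaced.

\begin{result}\label{r:exit}
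The fermion $\chi_3$ is never an exit state. The other particles are exit states precisely when
\begin{equation}
\begin{aligned}
X:&\quad m\le\min(2m_1,\,m_A+m_{h_1})\,,& h_2:&\quad m_{h_2}\le2\min(m_1,\,m_{h_1})\,,\\
A:&\quad m_A\le\min(2m_1,\,m+m_{h_1})\,,& \chi_2:&\quad m_2\le\min(3m_1,\,m_1+m_{h_1})\,.
\end{aligned}
\label{eq:exit}
\end{equation}
Exactly ten sets of exit states occur: $\emptyset$, $\{X\}$, $\{A\}$, $\{X,A\}$ and $\{X,A,h_2\}$, each with or without $\chi_2$.
\end{result}

The first statement is Eq.~\eqref{eq:chi3}. Each condition in Eq.~\eqref{eq:exit} is the threshold for the lightest final states allowed by $R$-parity and the rule on bosonic vertices. If $h_2$ is an exit state, then $m_K\le m_{h_2}\le2m_{h_1}\le m_L+m_{h_1}$ and $m_K\le2m_1$. Both $X$ and $A$ are then exit states, which leaves at most ten sets.

To realize them, first make the fermions heavy by taking $\mu\gg m,m_A$. The choices $m_A=3m$ and $m_A=m/3$ give $\{X\}$ and $\{A\}$. For $m_A=m$ we have $m_{h_{1,2}}^2=m^2(1\mp S)$, giving $\{X,A\}$ when $S>3/5$ and $\{X,A,h_2\}$ when $S<3/5$. In each case $\chi_2$ has two-body decays for $M=\mu/2$. It is an exit state for $M\to\infty$, where $m_1,m_2\to\mu$. The two remaining sets arise for $m_A=m$. Taking $M=0$ and $\mu\to\infty$ sends $m_1\to0$ and gives $\emptyset$, while $\mu=m/4$ and $M\to\infty$ gives $\{\chi_2\}$.

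The five benchmarks of Ref.~\cite{CLMS} belong to $\{A\}$, $\{X\}$ and $\{X,A,\chi_2\}$. Those of Ref.~\cite{MS} add $\emptyset$ and $\{\chi_2\}$, so five classes have no benchmark in either work. The class $\{X,A,h_2,\chi_2\}$ has three distinct off-shell decays, the largest possible number.

The threshold $3m_1$ in Eq.~\eqref{eq:exit} corrects one element of the earlier picture. When $\chi_2\to\chi_1h_1$ is closed, Ref.~\cite{CLMS} takes the off-shell vector to decay to the SM. For $m_2>3m_1$, however, the invisible mode $\chi_2\to3\chi_1$ is open and needs no kinetic mixing.

This happens, for example, when $\mu\ll m^2/|M|\ll m_{h_1}$. There $\chi_1\simeq c\tilde H+s\tilde H'$ and $\chi_2\simeq s\tilde H-c\tilde H'$, and the vector couplings to $\chi_1\chi_1$ and $\chi_1\chi_2$ have magnitudes $gC$ and $gS$. Scalar exchange is suppressed by the small gaugino fractions. Vector exchange gives, after a Fierz transformation, the non-vanishing operator $(\chi_1^\dagger\chi_1^\dagger)(\chi_1\chi_2)$ with a coefficient of order $g^2CS/m^2$. Its width exceeds the visible one by a factor of order $g^2C^2/(\epsilon e)^2$, or about $10^6C^2$ for $g=0.3$ and $\epsilon=10^{-3}$.

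\section{Bounds on Hidden Cascades\label{sec:bounds}}

\subsection{Number of HV Jets}

The light scalar usually costs the bosonic branch a quarter of its decays. It can become visible by decaying to $\chi_2$, and $\PB$ can then approach one (Sec.~\ref{sec:s4}). This always comes at a price on the fermionic branch.

\begin{result}\label{r:rate}
At every parameter point, either $\PB\le3/4$ or $\PF<2/3$. Consequently
\begin{equation}
\PB+\PF\le\tfrac74\,,\qquad\tmp_2\le\tfrac34\,,
\label{eq:rate}
\end{equation}
and both constants in Eq.~\eqref{eq:rate} are optimal.
\end{result}

If $m_{h_1}\le m_1+m_2$, the only possible hidden decay of $h_1$ is to $\chi_1\chi_1$, and Eq.~\eqref{eq:lsmp} gives $\PB\le3/4$. Suppose instead that $m_{h_1}>m_1+m_2$. Since $\chi_1$ is invisible, $\PF\le(1+u_1)/2$, so it is enough to show $u_1<1/3$.

For $\mu=0$, $\chi_1$ is a pure Higgsino and $u_1=0$. For $\mu>0$, Eq.~\eqref{eq:c} gives $m_1<\mu<m_2$. Define
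\[
d=\mu^2-m_1^2\,,\qquad D_j=m_j^2-m_1^2\,,\qquad t=d/D_2\in(0,1)\,.
\]
By Cramer's rule, the gaugino element of $(x-\MM\MM^\dagger)^{-1}$ is $(x-\mu^2)(x-y)/p(x)$. Its residue at $x=m_1^2$ is
\begin{equation}
u_1=\frac{d\,(m^2+d)}{D_2D_3}=\frac{t\,(m^2+d)}{D_3}\,.
\end{equation}
Our hypothesis implies $m^2C^2>(m_1+m_2)^2\ge D_2$, and in particular $d<tm^2$. Eq.~\eqref{eq:c} and $\mu^2\ge d$ then give
\[
m^2D_2<m^4C^2\le(D_2-d)(D_3-d)\,,\qquad\text{so that}\qquad D_3>d+\frac{m^2}{1-t}\,.
\]
The resulting upper bound on $u_1$ increases with $d$ at fixed $t$. Replacing $d$ by $tm^2$, we find
\begin{equation}
u_1<\frac{t(1-t^2)}{1+t-t^2}<\frac13\,.
\end{equation}
The last step holds because $3t^3-t^2-2t+1=(3t+\frac{13}{5})(t-\frac35)^2+\frac{t}{25}+\frac{8}{125}>0$.

Eq.~\eqref{eq:rate} follows, using $\tmp_2\le\min(\PB,\PF)$. Optimality is shown in Sec.~\ref{sec:s1}. Note that the argument uses no branching fraction within the hidden sector.

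A supersymmetric event has two LSMP decays. It therefore has at most $7/2$ HV jets on average, and four jets with probability at most $9/16$. For comparison, the most active benchmark of Ref.~\cite{CLMS} has $\PB+\PF=1.07$ and a four-jet probability of $0.08$.

\subsection{Structure of HV Jets}

We turn next to the number of pairs a jet can contain.

\begin{result}\label{r:mult}
(a) An HV jet contains at most two on-shell vectors that decay to the SM, and an LSMP decay at most four.
(b) Counting off-shell vectors as well, an HV jet contains at most six pairs, and an LSMP decay at most nine.
All four bounds are attained.
\end{result}

The derivation rests on four kinematic rules.
\begin{itemize}
\item[K1.] \emph{The two steps of $\chi_3\to\chi_2\to\chi_1$ cannot both emit a boson of mass $m$ or more.} This is the left half of Eq.~\eqref{eq:gap}.

\item[K2.] \emph{If $m_{h_2}>m_3+m_1$, then $m_A>m_3-m_2$.} The right half of Eq.~\eqref{eq:gap} gives
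\[
m_A^2\ge m_{h_2}^2-m^2>(m_3+m_1)^2-(m_3-m_1)(m_1+m_2)\ge(m_3-m_2)^2 .
\]
The last step uses $(m_3+m_1)^2-(m_3-m_2)^2=(m_1+m_2)(2m_3+m_1-m_2)$.

\item[K3.] \emph{If $m_{h_2}>m_3+m_2$, then $m_A>m_3$.} Eq.~\eqref{eq:gap} implies $m^2\le2m_2m_3$, so $m_A^2>m_3^2+m_2^2$.

\item[K4.] \emph{If $m_L\le2m_1$, a fermion produced in the decay of a hidden boson emits no bosons other than $h_1$ and at most one $L$.} Such a fermion has
\[
m_i-m_1<m_{h_2}-2m_1\le m_{h_2}-m_L\le m_K\,,
\]
so it cannot emit $K$ or $h_2$. Two emissions of $L$ would have to start from $\chi_3$. They are excluded by K1 if $L=X$, and by K2 if $L=A$.
\end{itemize}

\emph{Part (a).} We may assume that $X$ is an exit state. Then $m_L\le2m_1$, so $L$ is an exit state and $h_1$ has no hidden decays. The particle $L$ yields at most one on-shell vector. By K4, so does each fermion produced in a boson decay. Going through Eq.~\eqref{eq:channels} and the exit decays, every boson yields at most two. On the fermionic branch, an emitted boson that yields an on-shell vector has mass at least $m$. By K1 there is at most one such boson, so this branch also yields at most two.

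\emph{Part (b).} Let $n(Y)$ be the largest number of pairs in a cascade starting from $Y$. By Eq.~\eqref{eq:exit}, an exit boson implies $m_{h_1}\le2m_1$ and hence $n(h_1)=0$. Thus $n\le1$ for an exit state $X$ or $A$, and $n\le2$ for an exit state $h_2$.

Suppose first that $\chi_2$ has a two-body decay. Then $m_{h_1}<m_2$, so $n(h_1)=0$. If $m_L>2m_1$ there are no exit states and no pairs. Otherwise $L$ is an exit state, and K4 gives $n(B)\le2$ for every boson. At least one step of $\chi_3\to\chi_2\to\chi_1$ has a gap no larger than $m\le m_K$, and can emit only $L$ or $h_1$. Each jet therefore has at most three pairs, and the LSMP decay at most five.

Now suppose that $\chi_2$ has no two-body decay, so that $n(\chi_2)\le1$. Since $m_{h_1}\le m_L\le m\le m_3$, neither $h_1$ nor $L$ can decay to $\chi_3$. Hence $n(h_1)\le2$ and $n(L)\le2$. Any decay of $K$ or $h_2$ that does not contain $\chi_3$ then yields at most four pairs. A boson emitted by $\chi_3$ is too light to decay to $\chi_3$, so $n(\chi_3)\le5$. There are three cases.
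\begin{enumerate}
\item If $m_{h_2}\le m_3+m_1$, no boson decays to $\chi_3$. The bosonic and fermionic branches yield at most four and five pairs.
\item If $m_3+m_1<m_{h_2}\le m_3+m_2$, K2 shows that $\chi_3\to\chi_2B$ requires $B=L$ or $h_1$. This gives at most three pairs, while $\chi_3\to\chi_1B$ gives at most four. The only new boson channel is $\chi_3\chi_1$, so each branch yields at most four.
\item If $m_{h_2}>m_3+m_2$, K3 shows that $\chi_3$ can emit only $L$ or $h_1$. Then $n(\chi_3)\le3$, and the branches yield at most six and three pairs.
\end{enumerate}
This proves the bounds. They are attained in Secs.~\ref{sec:s2} and \ref{sec:s3}.

\subsection{Jets with Two Resonances}

ATLAS uses a benchmark, based on Ref.~\cite{FRVZ}, in which each hidden fermion decays through a scalar to two on-shell dark photons~\cite{ATLAS}. In the minimal theory this chain is always rare.

\begin{result}\label{r:br}
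Whenever $h_2\to XX$ is open,
\begin{equation}
\Gamma(h_2\to XX)<\tfrac19\,\Gamma(h_2\to h_1h_1)\,.
\label{eq:ninth}
\end{equation}
The cascade of any hidden fermion contains two on-shell vectors decaying to the SM with probability below $1/10$. Both constants are optimal.
\end{result}

The dominance of $h_1h_1$ in the decoupling limit was noted in Ref.~\cite{CLMS}, and the limiting ratio $1/9$ follows from the standard MSSM widths~\cite{Djouadi}. Here we show that it bounds the ratio for all masses.

Set $x=m^2/m_{h_2}^2<1/4$ and $x_h=m_{h_1}^2/m_{h_2}^2\le x$. Appendix~\ref{app} gives
\begin{equation}
\frac{\Gamma(h_2\to XX)}{\Gamma(h_2\to h_1h_1)}
=\frac{1-4x+12x^2}{(3-4x+6z)^2}\sqrt{\frac{1-4x}{1-4x_h}}\,,\qquad z=\frac{x_h(1-x)}{1-x_h}\,.
\label{eq:ratio}
\end{equation}
Let $w=4(x-x_h)\in[0,1)$. Since $z\ge3x_h/4$, we have $3-4x+6z\ge3-w$. The square root is at most $\sqrt{1-w}\le1-w/2$. Finally, $1-4x+12x^2<1-x\le1-w/4$. Eq.~\eqref{eq:ninth} follows from
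\[
(1-w/4)(1-w/2)\le(1-w/3)^2 ,
\]
and the ratio tends to $1/9$ as $x\to0$.

For the second statement, K1 shows that both vectors must come from a single emitted boson $B$. Either this is $h_2\to XX$, or $B$ decays to two fermions that each emit $X$. In the latter case $m_B>2m_2$, so $B$ was emitted by $\chi_3$ and both fermions are $\chi_2$. But $\chi_2\to\chi_1X$ and K1 imply $m_3\le m_2+m<2m_2$, which contradicts $m_3>m_B$. Only $h_2\to XX$ remains. At most one $h_2$ is emitted, and its branching fraction to $XX$ is below $1/10$. Optimality is shown in Sec.~\ref{sec:s2}.

When the ATLAS four-photon topology is interpreted in this theory, the probability that both fermions follow it is therefore below $1\%$. Its masses are also constrained. Taking the ATLAS values $m_2=5$~GeV, $m_1=2$~GeV and $m=0.4$~GeV, Eq.~\eqref{eq:gap} requires a third fermion within $54$~MeV of the second.

\section{Sample Points\label{sec:points}}

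We now show that the bounds are saturated. All the examples have real parameters, so the bounds are also optimal in the CP-conserving theory.

\subsection{S1 -- The Most HV Jets\label{sec:s1}}

Take $m_A=m$, $0<S<3/5$ and $M=-r\mu$ with $0<r<1$, and let $m/\mu\to0$. The bosons $X$, $A$ and $h_2$ are exit states, so $\PB=3/4$. Their proper lifetimes do not depend on $\mu$ or $M$.

The fermions tend to $\tilde X$, $\tilde H_+$ and $\tilde H_-$, with signed masses $-r\mu$, $-\mu$ and $\mu$. The LSMP decays to each Higgsino half of the time. The Higgsino mass splitting is of order $m^2/\mu$, which is below $m_{h_1}$, so each Higgsino decays directly to $\chi_1$.

For $m_A=m$, the light scalar is exactly the field $\sigma_+$ of Appendix~\ref{app}. By Eq.~\eqref{eq:yuk}, it decouples from $\tilde H_+\to\chi_1$ in the limit, so that decay is always visible. The width of $\tilde H_-$ to $h_1$ is proportional to $(1-r)^2$, while its combined width to $A$ and $X$ is proportional to $(1+r)^2$. Hence
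\begin{equation}
\PF\to1-\frac{(1-r)^2}{4(1+r^2)}\,.
\end{equation}
This is $0.95$ already at $r=1/2$, and tends to one as $r\to1$. Then $\PB+\PF\to7/4$, and $\tmp_2\ge\PB+\PF-1$ tends to $3/4$. In this limit events have two, three or four HV jets with probabilities $1/16$, $6/16$ and $9/16$.

\subsection{S2 -- Four Resonances\label{sec:s2}}

Take the same fermion parameters and the same limit, but fix $m_A/m>2$. The vector is an exit state, and $h_2$ decays only to $h_1h_1$ and $XX$. For $S$ near one, $h_2$ is close to $\sigma_-$, which couples to $\tilde H_+$. The chain
\[
\chi_1^0\to h_2\tilde H_+\,,\qquad\tilde H_+\to\chi_1h_2\,,\qquad h_2\to XX
\]
therefore has non-zero probability. It gives two on-shell vectors in each jet, saturating Result~\ref{r:mult}(a).

As $S\to1$, the branching fraction of $\tilde H_+\to\chi_1h_2$ tends to $(1+r)^2/[2(1+r^2)]$. Taking also $r\to1$ and $m_A/m\to\infty$, this fermion yields two resonances with probability approaching $1/10$.

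\subsection{S3 -- Nine Pairs\label{sec:s3}}

In arbitrary mass units, choose
\begin{equation}
m=5\,,\quad m_A=25\,,\quad\mu=\sqrt3\,,\quad M=7\,,\quad S=\frac{41}{25\sqrt3}\,.
\end{equation}
Eq.~\eqref{eq:f} becomes $f=(\lambda+1)(\lambda+2)(\lambda-10)$, so $(m_1,m_2,m_3)=(1,2,10)$. We have $C^2=194/1875$ and $25\le m_{h_2}\le\sqrt{650}$, which give $1.5<m_{h_1}<1.7$. Thus $\chi_2$ is an exit state, and every step of
\begin{equation}
\chi_1^0\to A\chi_3\,,\quad A\to\chi_3\chi_3\,,\quad\chi_3\to\chi_2X\,,\quad X\to\chi_2\chi_2\,,\quad\chi_2\to\chi_1+\text{pair}
\end{equation}
is open. By Eq.~\eqref{eq:coup}, none of the couplings vanishes.

Each $\chi_3$ gives three pairs, so the two jets contain six and three. This saturates Result~\ref{r:mult}(b), with up to eighteen leptons from one neutralino. The benchmarks of Ref.~\cite{CLMS} have at most two vectors in a jet.

\subsection{S4 -- A Visible Light Scalar\label{sec:s4}}

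Our last example shows that the second alternative in Result~\ref{r:rate} is needed. Take $m_A>2m$ and $\mu=m_{h_1}/4$. Send $M\to-\infty$, and then $C\to0$.

The light fermions become $\chi_1=\tilde H_+$ and $\chi_2=\tilde H_-$, with gaugino components $-\kappa_\pm/M$, and $\chi_2$ is an exit state. The vector decays to $\chi_1\chi_2$. Since $\kappa_+\to0$ and $h_1\to\sigma_+$, the amplitude for $h_1\to\chi_1\chi_1$ vanishes relative to that for $h_1\to\chi_2\chi_2$. The fermionic widths of $A$ and $h_2$ vanish as $M\to-\infty$, so they decay to $X$ and $h_1$.

All four bosons are then visible, and $(\PB,\PF)\to(1,1/2)$. The $\chi_2$ lifetime diverges along this family, so a finite detector sees only part of the signal.

\section{Conclusions\label{sec:conc}}

We have found the exact tree-level spectra of the minimal supersymmetric hidden valley, with an arbitrary CP phase, and used them to bound its cascades over the whole parameter space. There are ten patterns of decays back to the SM. The mean number of HV jets per LSMP is at most $7/4$. A jet has at most two resonances and six pairs, an LSMP decay has at most nine pairs, and a fermion gives two resonances less than $10\%$ of the time. All of these constants are optimal.

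The bounds are leading-order statements. We have not included loop corrections or hidden showering, and the hierarchical limits in Sec.~\ref{sec:points} require correspondingly weak coupling. Optimality refers to a detector with no decay-length cut on exit states. We do not claim that the constant $2/3$ in Result~\ref{r:rate} is optimal, and the exact boundary of the region in the $(\PB,\PF)$ plane remains open.

Within this scope, the results let a search test the minimal theory as a whole. A fermion spectrum violating Eq.~\eqref{eq:gap}, or a cascade exceeding these bounds, could not be accommodated by any choice of its parameters.

\appendix
\section{Appendix: Hidden Sector Interactions\label{app}}

\subsection{Fermion Couplings}

Write the fluctuations of $(H\pm H')/\sqrt2$ as $(\sigma_\pm+i\pi_\pm)/\sqrt2$. The gaugino and gauge interactions of Ref.~\cite{CLMS} become
\begin{equation}
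-\mathcal L\supset g\tilde X\left[(\sigma_--i\pi_-)\tilde H_++(\sigma_+-i\pi_+)\tilde H_-\right]
+gX_\mu\tilde H_+^\dagger\bar\sigma^\mu\tilde H_-+{\rm h.c.}
\label{eq:yuk}
\end{equation}
The LSMP couplings follow from $\tilde X\to-\epsilon\tilde B$. The fields $\pi_\pm$ are orthogonal combinations of $A$ and the Goldstone boson, and their $A$ components are $(c\pm s)/\sqrt2$.

Take $M$ real, with signed eigenvalues $\lambda_i$. When the boson masses are negligible, the widths for $\chi_i\to\chi_j\sigma$ and $\chi_i\to\chi_j\pi$ are proportional to $(\lambda_i+\lambda_j)^2$ and $(\lambda_i-\lambda_j)^2$ respectively, with a common phase-space factor. In this limit the Goldstone boson represents the longitudinal vector~\cite{CLT}. These are the widths used in Secs.~\ref{sec:s1} and \ref{sec:s2}.

For $\lambda_i\ne\pm\mu$, the eigenvector of $\MM$ is proportional to $\bigl(\kappa_+/(\lambda_i+\mu),\,\kappa_-/(\lambda_i-\mu),\,1\bigr)$. Substituting into Eq.~\eqref{eq:yuk} gives, up to non-zero factors,
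\begin{equation}
X\chi_i\chi_j:\ \ C\,(\lambda_i\lambda_j-\mu^2)\,,\qquad\quad
A\chi_i\chi_i\ \text{ and }\ A\chi_i\chi_1^0:\ \ S\lambda_i+\mu\,.
\label{eq:coup}
\end{equation}

\subsection{Scalar Couplings}

Let $\phi_1/\sqrt2$ and $\phi_2/\sqrt2$ be the real fluctuations of $H$ and $H'$, and set $\hat v=(s,c)^T$. The $D$-term and the kinetic terms give
\begin{equation}
\mathcal L\supset-\tfrac12gm\,(n_x\cdot\phi)(\phi_1^2-\phi_2^2)+gm\,(\hat v\cdot\phi)\,X_\mu X^\mu .
\end{equation}
Write $\phi_1=h_1\sin\theta+h_2\cos\theta$ and $\phi_2=h_1\cos\theta-h_2\sin\theta$, and define $\Sigma=\theta+\zeta$ and $\delta=\theta-\zeta$. Then
\[
n_x\cdot\phi=-h_1\cos\Sigma+h_2\sin\Sigma\,,\qquad\hat v\cdot\phi=h_1\cos\delta-h_2\sin\delta\,.
\]
Eq.~\eqref{eq:scalar} implies $\MM_h^2\hat v=-m^2\cos2\zeta\;n_x$. Projecting onto the two mass eigenstates gives
\begin{equation}
\sin\delta=x\cos2\zeta\,\sin\Sigma\,,\qquad x_h\cos\delta=x\cos2\zeta\,\cos\Sigma\,.
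\label{eq:angles}
\end{equation}
Here $\sin\Sigma\ne0$, since otherwise $\sin\delta=0$ and $S=\sin(\Sigma-\delta)=0$.

Let $z=x\cos^2\Sigma$. The first relation in Eq.~\eqref{eq:angles}, together with $\cos2\zeta=\cos(\Sigma-\delta)$, gives $\cos\Sigma\cos\delta=\cos2\zeta\,(1-x+z)$. The second relation then gives $z=x_h(1-x+z)$, which is the value quoted in Eq.~\eqref{eq:ratio}.

The amplitude for $h_2\to h_1h_1$ is $gm$ times
\begin{align}
\sin\Sigma\cos2\theta+2\cos\Sigma\sin2\theta
&=3\sin\Sigma\cos\Sigma\cos\delta+(3\cos^2\Sigma-1)\sin\delta\nonumber\\
&=\cos2\zeta\,\sin\Sigma\,(3-4x+6z)\,.
\end{align}
The squared amplitude for $h_2\to XX$, summed over polarizations, is
\begin{equation}
4g^2m^2\sin^2\delta\left[2+\Bigl(\frac1{2x}-1\Bigr)^2\right]=g^2m^2C^2\sin^2\Sigma\,(1-4x+12x^2)\,.
\end{equation}
Both final states consist of identical particles, and their phase spaces are proportional to $\sqrt{1-4x_h}$ and $\sqrt{1-4x}$. Taking the ratio gives Eq.~\eqref{eq:ratio}.

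\end{document}
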